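# Montenegro's problem: exactly when Ramsey Choice implies partial choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montenegro proved that the Ramsey Choice principle $\mathrm{RC}_n$ implies the partial choice principle $\mathrm C_n^-$ for $n=2,3,4$. The question has remained open for $n\ge5$. We prove that the implication holds in ZF exactly for $n\in\{2,3,4,6\}$. More generally, $\mathrm{RC}_m$ implies $\mathrm C_n^-$ for exactly fifteen pairs $(m,n)$. We also give complete classifications for linearly orderable families and for Kinna–Wagner selection.

## 1. Introduction

Throughout, $m,n\ge2$ are integers. "Implies" means provably in ZF, and unprovability statements assume that ZF is consistent. An *$m$-selector* on a set $Y$ is a choice function on the set $[Y]^m$ of its $m$-element subsets. We study the following principles.

- $\mathrm{RC}_m$: every infinite set has an infinite subset with an $m$-selector.
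- $\mathrm C_n^-$: every infinite family of $n$-element sets has an infinite subfamily with a choice function.
- $\mathrm{LOC}_n^-$ and $\mathrm{WOC}_n^-$: the same for linearly orderable and for well-orderable families, respectively.
- $\mathrm{KW}_n^-$: every infinite family of $n$-element sets has an infinite subfamily with a function selecting a nonempty proper subset of each member.

### Previous results

Montenegro [M] proved $\mathrm{RC}_n\Rightarrow\mathrm C_n^-$ for $n=2,3,4$. Halbeisen and Tachtsis [HT] showed that $\mathrm{RC}_m$ does not imply $\mathrm C_n^-$ if some prime divides $n$ but not $m$. They also showed that $\mathrm{RC}_{2n}$ implies $\mathrm{KW}_n^-$ for linearly orderable families.

Halbeisen and Schumacher [HS] determined when $\mathrm{RC}_m$ implies $\mathrm{WOC}_n^-$; it always does for $m=n$. They also proved that $\mathrm{RC}_6$ implies $\mathrm C_3^-$ and $\mathrm C_9^-$, and that $\mathrm{RC}_n\Rightarrow\mathrm{LOC}_n^-$ for $n=5,7$. Halbeisen, Plati and Shelah [HPSh] determined when $\mathrm{RC}_m$ implies $\mathrm{RC}_n$, and recorded that the question $\mathrm{RC}_n\Rightarrow\mathrm C_n^-$ was still open for $n\ge5$.

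### New results

**Theorem A.** $\mathrm{RC}_m$ implies $\mathrm C_n^-$ if and only if $m$ and $n$ occur in the same row of this table.

| $m$ | $n$ |
|---|---|
| 2, 4 | 2, 4 |
| 3, 9 | 3 |
| 6 | 2, 3, 4, 6, 8, 9 |
| 10, 15 | 5 |
| 14 | 7 |

In particular, $\mathrm{RC}_n$ implies $\mathrm C_n^-$ if and only if $n\in\{2,3,4,6\}$.

**Theorem B.** $\mathrm{RC}_m$ implies $\mathrm{LOC}_n^-$ if and only if $(m,n)$ is in the table or $m=n\in\{5,7,9,11,13\}$.

**Theorem C.** $\mathrm{RC}_m$ implies $\mathrm{KW}_n^-$ if and only if $\gcd(m,n)>1$ and $m\le3n$.

Section 8 applies the method to a related question of Halbeisen, Plati and Schumacher [HPSc].

### Method

A failure of partial choice produces an "unsplittable" bundle with a finite structure group $G$. We show in ZF that $\mathrm{RC}_m$ forces either $\gcd(m,|G|)=1$ or $m>3|G|$. The main step lifts an unsplittable $\mathbb Z/p$-bundle to $\mathbb Z/p^k$ for every $k$. Two permutation models then show that each alternative can occur for every cyclic $G$.

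The use of fixed-point-free groups goes back to Mostowski [Mo]. Our second model is a Fraïssé limit of convex geometries [EJ]. It draws on Ditor's lattices with boundedly many lower covers [D] and on amalgamation classes without large independent sets [BKL]. We verify $\mathrm{RC}_m$ in it by removing one block from a support, following the strategy of [HT] and [HPSh].

## 2. Unsplittable bundles

Sections 2–4 take place in ZF. We write $\operatorname{fin}(I)$ for the set of finite subsets of $I$. Sums of primes allow repetitions.

A set $S$ *splits* a set $F$ if $\emptyset\ne S\cap F\ne F$. An infinite family of pairwise disjoint nonempty finite sets is *unsplittable* if no set splits infinitely many of its members.

Let $G$ be a finite group. A *$G$-bundle* is a set $P$ with a free right $G$-action whose orbits, the *fibres* $P_i$, are indexed by an infinite set $I$. Write $\pi:P\to I$ for the projection and $P_K=\pi^{-1}(K)$. The bundle is *unsplittable* if its family of fibres is. This property passes to infinite subsets of $I$.

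**Lemma 1.** Let $(F_i)_{i\in I}$ be an infinite family of distinct $n$-element sets. There are a group $G\le S_n$, an infinite $J\subseteq I$, and an unsplittable $G$-bundle over $J$ whose fibre $P_i$ is a $G$-orbit of bijections $n\to F_i$.

If the family is a counterexample to $\mathrm C_n^-$, then $n$ is a sum of primes dividing $|G|$. If it is a counterexample to $\mathrm{KW}_n^-$, then $n$ divides $|G|$.

*Proof.* Let $S_n$ act on bijections $n\to F_i$ by precomposition. Take $G\le S_n$ of least order such that, for some infinite $J\subseteq I$, a function assigns to each $i\in J$ a $G$-orbit $P_i$ of such bijections. The group $S_n$ qualifies, so $G$ exists.

Suppose $S$ splits infinitely many $P_i$. Put $t(u)=\{g\in G:ug\in S\}$. Some nonempty proper subset $E$ of $G$ is a value of $t$ in infinitely many fibres. Since $t(uh)=h^{-1}t(u)$, in each such fibre the set $\{u:t(u)=E\}$ is an orbit of the proper subgroup $\{h:hE=E\}$. This contradicts minimality.

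If $Z\subseteq n$ is $G$-invariant, then $u[Z]\subseteq F_i$ does not depend on $u\in P_i$. For a counterexample to $\mathrm C_n^-$, it follows that $G$ has no fixed point, so every orbit size is a multiple of a prime dividing $|G|$. For a counterexample to $\mathrm{KW}_n^-$, it follows that $G$ is transitive. ∎

The next lemma lets us use finite automorphism groups without choice.

**Lemma 2.** There is a definable operation assigning to each finite structure a linear order on the set of orbits of its automorphism group.

*Proof.* Among the isomorphic copies of the structure whose domain is a natural number, take the least in a fixed well-ordering of $V_\omega$. Assign to each element $x$ the least value of $\varphi(x)$, as $\varphi$ ranges over the isomorphisms onto that copy. Two elements receive the same number exactly when they lie in the same orbit. ∎

Thus each nonempty invariant set $Z$ has a *first orbit*. It splits $Z$ if the group is intransitive on $Z$, and it is a single point if the group acts trivially on $Z$.

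**Lemma 3.** Let $p$ be a prime dividing $m$. A $p$-group of permutations of a finite set that preserves an $m$-selector moves fewer than $m$ points.

*Proof.* Suppose not. Take a subgroup $Q$ and a $Q$-invariant set $\Omega$ containing no fixed point of $Q$, with $|\Omega|\ge m$ and $|Q|+|\Omega|$ minimal. If $|\Omega|=m$, the point selected from $\Omega$ is fixed by $Q$. Hence $|\Omega|\ge m+p$.

If $\Omega$ contains an orbit of size $p$, we can delete it. Otherwise all orbits have size at least $p^2$, and a subgroup of index $p$ still has no fixed point in $\Omega$. Both cases contradict minimality. ∎

**Standing notation.** Suppose $\mathrm{RC}_m$ holds and $P$ is an unsplittable $G$-bundle. Every infinite subset of $P$ contains infinitely many whole fibres. After shrinking $I$, we may therefore assume that $P$ carries an $m$-selector $f$.

For finite $K\subseteq I$, let $\operatorname{Aut}(K)$ be the group of permutations of $P_K$ that commute with $G$ and preserve $f$. When we work with a linear order on $I$, we also require them to preserve it, so that they map each fibre to itself.

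The permutations of one fibre $P_i$ that commute with $G$ form a group $G_i\cong G$ acting regularly. In particular, an automorphism that fixes a point fixes its whole fibre pointwise.

## 3. Closed sets and lifting

A *closure system* on $I$ is a family $\mathcal K\subseteq\operatorname{fin}(I)$ that is closed under intersections and such that every finite subset of $I$ is contained in a member. Write $\operatorname{cl}(F)$ for the least member containing $F$. A *lower cover* of $K\in\mathcal K$ is a member of $\mathcal K$ maximal among those properly contained in $K$.

**Lemma 4.** In the standing notation, with or without an order on $I$, suppose that $\operatorname{fin}(I)$ is Dedekind-finite. Then there is a closure system $\mathcal K$ on $I$ with the following property.

$(*)$ If $B$ is a lower cover of $K\in\mathcal K$ and $j\in K\setminus B$, then the subgroup of $\operatorname{Aut}(K)$ fixing $P_B$ pointwise and $P_j$ setwise is transitive on $P_j$.

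*Proof.* Every chain in $\operatorname{fin}(I)$ is finite, because an infinite chain could be enumerated by size.

Let $\mathcal K$ be any closure system and $B\in\mathcal K$. Let $D(B)$ consist of those $j\notin B$ for which the subgroup of $\operatorname{Aut}(\operatorname{cl}(B\cup\{j\}))$ fixing $P_B$ pointwise and $P_j$ setwise is intransitive on $P_j$.

The set $D(B)$ is finite. To see this, fix one enumeration of $P_B$. For $j\in D(B)$, apply Lemma 2 with constants for $P_B$ and a predicate for $P_j$. The union of the resulting first orbits in the fibres $P_j$ splits all these fibres.

Define
$$\mathcal K'=\{K\in\mathcal K: D(B)\subseteq K\text{ for all }B\in\mathcal K\text{ with }B\subseteq K\}.$$
This family is closed under intersections. Starting from any $K\in\mathcal K$, repeatedly adjoin all the sets $D(B)$ with $B\in\mathcal K$, $B\subseteq K$, and take the closure. The resulting chain stabilizes at a member of $\mathcal K'$. So $\mathcal K'$ is a closure system.

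Now put $\mathcal K_0=\operatorname{fin}(I)$ and $\mathcal K_{\alpha+1}=\mathcal K_\alpha'$, and take intersections at limit ordinals. At a limit $\lambda$ we again get a closure system. Indeed, for finite $F$ the closures $\operatorname{cl}_\alpha(F)$, $\alpha<\lambda$, form an increasing chain, and their eventual value lies in $\mathcal K_\lambda$.

By Hartogs' theorem, $\mathcal K_\alpha'=\mathcal K_\alpha$ for some $\alpha$. In this system $D(B)\subseteq B$, so $D(B)=\emptyset$, for every $B$. This gives $(*)$, since there $K=\operatorname{cl}(B\cup\{j\})$. ∎

**Lemma 5 (lifting).** Let $P$ be an unsplittable $G$-bundle over $I$, and let $C\le G$ have prime order $p$. Let $\mathcal K$ be a closure system on $I$ in which every member has at most two lower covers. Suppose we are given:

- for each $i$ in a cofinite set $I'\subseteq I$, a nonempty upward closed family $R_i\subseteq\mathcal K$;
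- a function assigning a point $s(K,c)\in c$ to each $C$-orbit $c\subseteq P_i$ and each $K\in R_i$, where $i\in I'$.

Then for every $k\ge1$ there is an unsplittable $\mathbb Z/p^k$-bundle whose fibres $\tilde c$ are indexed by the $C$-orbits $c\subseteq P_{I'}$.

*Proof.* Fix a generator of $C$, so that $\mathbb Z$ acts on each $c$ through $\mathbb Z/p$. We write this action additively. Consider $c\subseteq P_i$, and abbreviate
$$R=R_i,\qquad s(K)=s(K,c),\qquad R[K]=\{L\in R:L\subseteq K\}.$$
The following construction involves no choices, so it is uniform in $c$.

By recursion on $|K|$, we define functions $\varphi_K:R[K]\to\mathbb Z$, for $K\in R$, such that for all $L\in R[K]$:

1. $s(L)+\varphi_K(L)=s(K)$;
2. $\varphi_K-\varphi_L$ is constant on $R[L]$.

The set $R[K]\setminus\{K\}$ is the union of the sets $R[B]$, where $B$ ranges over the at most two lower covers of $K$ that lie in $R$. If there are two such sets and they meet, call their union a *piece*. Otherwise call each of them a piece. The pieces are disjoint.

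On each piece there is an integer-valued function $\psi$, unique up to an additive constant, such that $\psi-\varphi_B$ is constant on each constituent $R[B]$. This is clear for one constituent. If $R[B]$ meets $R[B']$, then $B\cap B'\in R$ by upward closure, and
$$R[B]\cap R[B']=R[B\cap B'].$$
By (2), $\varphi_B-\varphi_{B'}$ is constant on this overlap, so the two functions glue after a shift.

By (1), the point $s(L)+\psi(L)$ is constant on each constituent, and hence on the piece. There is therefore exactly one normalization of $\psi$ for which this point is $s(K)$ and $0\le\min\psi<p$. Let $\varphi_K$ be this normalization on each piece, and put $\varphi_K(K)=0$. Then (1) and (2) hold.

Now let
$$\hat c=\{\varphi:R\to\mathbb Z\ :\ \varphi-\varphi_K\text{ is constant on }R[K]\text{ for every }K\in R\}.$$
The family $R$ is directed. So, by (2), the difference $\varphi_K(L)-\varphi_K(L')$ does not depend on the member $K\supseteq L\cup L'$. It follows that $\hat c$ is nonempty and that $\mathbb Z$ acts regularly on it by adding constants. By (1),
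$$\rho(\varphi)=s(L)+\varphi(L)$$
does not depend on $L$, and $\rho:\hat c\to c$ is $\mathbb Z$-equivariant.

Put $\tilde c=\{c\}\times(\hat c/p^k\mathbb Z)$. These sets form a $\mathbb Z/p^k$-bundle, and $\rho$ induces maps $\tilde c\to c$.

Suppose $S$ splits $\tilde c$. The automorphism group of $\tilde c$, equipped with its action and the subset $S\cap\tilde c$, is a proper subgroup of $\mathbb Z/p^k$. It consists of translations by multiples of $p$, so $\rho$ maps its first orbit to a single point of $c$. If this happened for infinitely many $c$, the set of these points would split infinitely many fibres of $P$. Hence the new bundle is unsplittable. ∎

## 4. Consequences of Ramsey Choice

**Theorem 6.** Assume $\mathrm{RC}_m$. If an unsplittable $G$-bundle exists, then $\gcd(m,|G|)=1$ or $m>3|G|$.

*Proof.* Suppose that a prime $p$ divides both $m$ and $|G|$, and that $m\le3|G|$. Use the standing notation, with no order on $I$. By Lemma 3, a $p$-subgroup of $\operatorname{Aut}(K)$ moves the points of at most two fibres.

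Call $j\in K$ *loose in $K$* if some element of $\operatorname{Aut}(K)$ of $p$-power order maps $P_j$ to itself nontrivially. Such a witness moves the points of at most one other fibre, so it maps every fibre to itself. This has two consequences.

(i) *If $j\in K\subseteq L$ and $j$ is loose in $L$, then $j$ is loose in $K$.* Indeed, the witness restricts to $P_K$.

(ii) *At most two points are loose in $K$.* Let $Q$ be a Sylow $p$-subgroup of the group of automorphisms mapping every fibre to itself. Every witness is conjugate into $Q$ within that group. So $Q$ moves the points of $P_j$ for every loose $j$.

Fix $C\le G$ of order $p$. Suppose $j\in K$ is not loose in $K$, and let $c\subseteq P_j$ be a $C$-orbit. The setwise stabilizer of $c$ in $\operatorname{Aut}(K)$ commutes with $C$, so it induces a group of order $1$ or $p$ on $c$. Order $p$ would make $j$ loose. Thus Lemma 2, with a predicate for $c$, defines a point $s(K,c)\in c$.

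*Case 1: $\operatorname{fin}(I)$ is Dedekind-infinite.* Taking unions and differences along an injective sequence, we obtain pairwise disjoint finite sets $K_0,K_1,\ldots\subseteq I$, each with at least three elements. By (ii), each $K_t$ has a point that is not loose. The set of all the points $s(K_t,c)$ then splits infinitely many fibres, a contradiction.

*Case 2: $\operatorname{fin}(I)$ is Dedekind-finite.* Take $\mathcal K$ from Lemma 4. If $B$ is a lower cover of $K$, then every point of $K\setminus B$ is loose in $K$, by $(*)$ and because $p$ divides $|G|$. The sets $K\setminus B$ therefore form an antichain of subsets of a set with at most two elements. Hence $K$ has at most two lower covers.

Put
$$R_j=\{K\in\mathcal K:j\in K\text{ and }j\text{ is not loose in }K\}.$$
By (i), $R_j$ is upward closed. It is nonempty for all but at most two $j$, since three exceptions would all be loose in their closure. Lemma 5 now gives an unsplittable $\mathbb Z/p^k$-bundle with $p^k\ge m$.

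Apply $\mathrm{RC}_m$ again to obtain an $m$-selector on the union of infinitely many of its fibres. A nontrivial translation of a fibre moves $p^k\ge m$ points, so by Lemma 3 it cannot preserve the selector. Each of these fibres, with its action and selector, is therefore rigid. Lemma 2 chooses a point from each, contradicting unsplittability. ∎

For linearly ordered bases we need two more results. The first reproves, in the form we need, the positive half of the classification in [HS].

**Lemma 7.** Assume $\mathrm{RC}_m$. If there is an unsplittable $G$-bundle over $\omega$, then $m$ is not a sum of primes dividing $|G|$.

*Proof.* Suppose $m=p_1+\dots+p_r$ is such a sum. Use the standing notation with the order of $\omega$. Colour each set $K=\{j_1<\dots<j_r\}$ by the set of those $t$ for which the pointwise stabilizer of $P_{j_1}\cup\dots\cup P_{j_{t-1}}$ in $\operatorname{Aut}(K)$ is transitive on $P_{j_t}$. Ramsey's theorem for $\omega$ holds in ZF, so after shrinking and reindexing we may assume that the colour is constant.

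Suppose $t$ is missing from the colour. Enumerate the union of the first $t-1$ fibres, and apply Lemma 2 over the sets
$$\{0,\dots,t-2\}\cup\{j,\dots,j+r-t\}\qquad(j\ge t-1).$$
This splits every $P_j$ with $j\ge t-1$, which is impossible.

Hence $|\operatorname{Aut}(K)|=|G|^r$, that is, $\operatorname{Aut}(K)=\prod_tG_{j_t}$. For each $t$, take a subgroup of $G_{j_t}$ of order $p_t$ and one of its orbits. The product of these subgroups acts without fixed points on the union of these orbits. That union has $m$ elements, contradicting preservation of $f$. ∎

For $q\ge2$, put
$$T_q=\{a:0\le a\le q,\ \gcd(a,q)>1\},\qquad \Sigma_q=\{a+b+c:a,b,c\in T_q\}.$$
Note that $0\in T_q$.

**Proposition 8.** Assume $\mathrm{RC}_m$, and let $P$ be an unsplittable $G$-bundle over a linearly ordered set $I$, with $N=|G|\ge2$.

(a) $m$ is not a sum of two members of $T_N$.

(b) If $N=6$, then $m\notin\{11,13\}$.

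*Proof.* If either assertion fails, then $m$ is a sum of primes dividing $N$. By Lemma 7, $I$ has no countably infinite subset. Since $I$ is linearly ordered, $\operatorname{fin}(I)$ is then Dedekind-finite. Take $\mathcal K$ from Lemma 4, using the order, so that automorphisms map each fibre to itself.

Every finite subset of $I$ lies in a member of $\mathcal K$ with at least two lower covers. Indeed, the infinitely many members containing it cannot form a chain. If $L,L'$ are two incomparable ones, they lie in different lower covers of $\operatorname{cl}(L\cup L')$.

Let $B,B'$ be distinct lower covers of some $K$, and take $j\in B'\setminus B$ and $k\in B\setminus B'$. Applying $(*)$ to both covers shows that the restriction map
$$\operatorname{Aut}(K)\to G_j\times G_k$$
is onto.

(a) Suppose $m=a+b$ with $a,b\in T_N$. Some subgroup $H\le G_j$ of prime order has an invariant $a$-element subset of $P_j$. Likewise, some $H'\le G_k$ of prime order has an invariant $b$-element subset of $P_k$. The preimage of $H\times H'$ preserves their union and fixes none of its $m$ points, a contradiction.

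(b) Suppose $N=6$ and $m=6+3+a$ with $a\in\{2,4\}$. We claim that, for $K,j,k$ as above, $\operatorname{Aut}(K)$ fixes $P_i$ pointwise for every $i\in K\setminus\{j,k\}$.

Let $U$ be the preimage of a subgroup $H\times H'$ in which one factor has order $2$ and the other order $3$. Then $U$ preserves a subset of $P_j\cup P_k$ of size $3+a$ and has no fixed point in it. Adding $P_i$ gives an invariant $m$-set. Its selected point is fixed by $U$, so lies in $P_i$, and $U$ fixes $P_i$ pointwise. These groups $U$ generate $\operatorname{Aut}(K)$, because a group of order $6$ is generated by its elements of orders $2$ and $3$. This proves the claim.

By the claim and $(*)$, every lower cover $B''$ of $K$ satisfies $K\setminus B''\subseteq\{j,k\}$. So no member of $\mathcal K$ has more than two lower covers. Put
$$R_i=\{K\in\mathcal K:i\in K\text{ and }\operatorname{Aut}(K)\text{ fixes }P_i\text{ pointwise}\}.$$
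This family is upward closed, since automorphisms restrict to smaller sets. It is nonempty for all but at most two $i$, since any three points lie in a set $K$ to which the claim applies. Take $C\le G$ of order $2$. Lemma 2 supplies the points $s(K,c)$, and Lemma 5 gives an unsplittable $\mathbb Z/4$-bundle with fibres $\tilde c$.

For $R_i\ne\emptyset$, let $F_i$ be the union of the three sets $\tilde c$ with $c\subseteq P_i$. These $12$-element sets form an unsplittable family: a set $S$ splits only finitely many $\tilde c$, and $\bigcup\{c:\tilde c\subseteq S\}$ splits only finitely many $P_i$. Lemma 1 now gives an unsplittable $G'$-bundle over a linearly ordered set, with $12$ dividing $|G'|$. Since $11=8+3$ and $13=10+3$, this contradicts (a). ∎

## 5. The first model

We use permutation models with finite supports, built in a ground model of ZFA with choice; see [J, Chapter 4].

**Theorem 9.** For each $q\ge2$ there is a permutation model that contains an unsplittable $\mathbb Z/q$-bundle and satisfies $\mathrm{RC}_m$ for every $m$ coprime to $q$.

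*Proof.* Let the set of atoms be
$$P=\bigsqcup_{k\ge0}\mathbb Z/q^{k+1},$$
and let the permutation group be $\mathbb Z$, translating all levels simultaneously. An object has finite support exactly when it is fixed by some $q^l\mathbb Z$.

Let the generator of $\mathbb Z/q$ act on level $k$ by adding $q^k$. This makes $P$ a $\mathbb Z/q$-bundle in the model. A set fixed by $q^l\mathbb Z$ splits no fibre on a level $k\ge l$, so the bundle is unsplittable.

Let $X$ be an infinite set in the model, fixed by $H=q^l\mathbb Z$. In the ground model, choose distinct $x_0,x_1,\ldots\in X$. The stabilizer of $x_t$ is $d_t\mathbb Z$, where $d_t$ divides a power of $q$. By passing to a subsequence once for each prime divisor of $q$, we can make its exponent in $d_t$ nondecreasing. Thus we may assume
$$d_0\mid d_1\mid d_2\mid\cdots.$$
Let $Y\subseteq X$ be the union of the $H$-orbits of the $x_t$. It is infinite and belongs to the model. Since $\mathbb Z$ is abelian, every point of $Y$ has one of the stabilizers $d_t\mathbb Z$.

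Let $S\in[Y]^m$, and let $e\mathbb Z$ be its setwise stabilizer in $H$. The orbits of $e\mathbb Z$ on $S$ have sizes of the form $d_t/\gcd(d_t,e)$. These numbers form a chain under divisibility, so the smallest orbit size divides $m$. It also divides a power of $q$, and hence equals $1$.

So the stabilizer of each $S\in[Y]^m$ fixes a point of $S$. In the ground model, choose one $S$ from each $H$-orbit on $[Y]^m$, choose such a fixed point, and extend equivariantly. The resulting $m$-selector is fixed by $H$, so it belongs to the model. ∎

The case $q=6$ already separates $\mathrm{RC}_5$ from $\mathrm C_5^-$. For each fibre, take the disjoint union of its quotients of sizes $2$ and $3$. Choosing from infinitely many of these five-element sets would split infinitely many fibres.

## 6. The second model

**Theorem 10.** For each $q\ge2$ there is a permutation model that contains an unsplittable $\mathbb Z/q$-bundle over a linearly ordered set and satisfies $\mathrm{RC}_m$ for every $m\notin\Sigma_q$. In particular, it satisfies $\mathrm{RC}_m$ for all $m>3q$.

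### 6.1 Frames

A *frame* consists of a finite linearly ordered set $X$, pairwise disjoint fibres $P_i$ ($i\in X$) with regular $\mathbb Z/q$-actions, a family of *closed* subsets of $X$, and a marking $s$. A point $i$ of a closed set $K$ is *extreme in $K$* if $K\setminus\{i\}$ is closed. We require:

- **(F1)** $\emptyset$ and $X$ are closed, and intersections of closed sets are closed.
- **(F2)** Every closed set other than $X$ has a closed one-point extension.
- **(F3)** Every closed set has at most three extreme points.
- **(F4)** The marking assigns a point $s(K,i)\in P_i$ to each closed $K$ and each non-extreme $i\in K$.

We use three elementary facts.

1. Closed sets $K\subseteq L$ are joined by a chain of closed sets adding one point at a time. To obtain it, intersect with $L$ such a chain from $K$ to $X$.
2. If $K$ is closed and $i\notin K$, then $i$ is extreme in $\operatorname{cl}(K\cup\{i\})$. It must be the last point added in a chain from $K$ to that closure.
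3. An extreme point of $L$ is extreme in every closed subset of $L$ containing it, by (F1).

The restriction of a frame to a closed set is again a frame, called a *closed subframe*. We denote frames by their base sets. Frames are *compatible* if each pairwise intersection is a common closed subframe, with fibres over distinct points disjoint.

**Lemma 11.** Let $X_1,\dots,X_r$ be compatible frames, where $r\le3$, and let $X$ be their union. Assume:

(a) their linear orders have a common extension to $X$;

(b) for each $t$ there is an enumeration $\prec_t$ of $X$ that has $X_t$ as an initial segment, and all of whose initial segments meet each $X_u$ in a closed subset of $X_u$.

Then $X$ carries a frame having every $X_t$ as a closed subframe.

*Proof.* A *box* is a set $C_1\cap\dots\cap C_r$, where $C_t$ is an initial segment of $\prec_t$. Declare closed all boxes and all closed subsets of the frames $X_t$. By (b) and compatibility, each of these sets meets each $X_u$ in a closed subset of $X_u$. This proves (F1), and shows that no $X_u$ acquires new closed subsets.

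For (F2), a closed set that is not a box is a proper closed subset of some $X_t$, since $X_t$ is a box. It therefore extends inside $X_t$. For a box other than $X$, enlarge the segments $C_t$ one point at a time. Their intersection grows by at most one point at each step and eventually becomes $X$.

For (F3), it suffices to consider a closed set $K$ contained in no $X_t$. If $e$ is extreme in $K$, then $K\setminus\{e\}$ is a box or is contained in some $X_t$. In either case, an initial segment of some $\prec_t$ contains $K\setminus\{e\}$ but not $e$. Thus $e$ is the $\prec_t$-maximum of $K$, and there are at most three such points.

Order $X$ using (a), and define the marking arbitrarily on the new closed sets. ∎

For $r=2$ the hypotheses always hold. Two linear orders that agree on their intersection have a common extension. For $\prec_1$, follow a chain from $\emptyset$ to $X_1$ and then a chain from $X_1\cap X_2$ to $X_2$. Define $\prec_2$ symmetrically. Thus frames have disjoint amalgamation over closed subframes.

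### 6.2 The limit

There are countably many isomorphism types of frames. The usual Fraïssé construction therefore gives a chain of frames, each closed in the next, whose union $P\to I$ has the following *extension property*:

> If $A$ is a closed subframe of both $I$ and a frame $B$, then $B$ is isomorphic over $A$ to a closed subframe of $I$.

Here a closed subset of $I$ is a finite set that is closed in some frame of the chain. By back-and-forth, every isomorphism between closed subframes extends to an automorphism.

Take $P$ as the set of atoms, identify $I$ with the set of fibres, and let $\Gamma$ be the automorphism group. For closed $A$, let $\Gamma_A$ be the pointwise stabilizer of $P_A$. We say that $A$ *supports* an object fixed by $\Gamma_A$. Every object of the resulting permutation model has a closed support. The order, the action, the family of closed sets and the marking all belong to the model.

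The bundle is unsplittable. Let $A$ be closed and $i\notin A$, and put $L=\operatorname{cl}(A\cup\{i\})$. By facts 2 and 3, no marking of the frame $L$ lies in $P_i$. Translating $P_i$ while fixing the other fibres is therefore an automorphism of $L$, and it extends to an element of $\Gamma_A$. So a set supported by $A$ splits no fibre outside $A$.

Now suppose that $A$ and $A\cup\{i\}$ are closed, with $i\notin A$. Let $O$ be the $\Gamma_A$-orbit of a point of $P_i$. We call $O$ a *basic orbit over $A$*. By the preceding paragraph, it is a union of fibres. It is infinite, because disjoint amalgamation and the extension property let us move $i$, over $A$, outside any given closed set containing $A$.

**Lemma 12.** Let $O$ be a basic orbit over $A$, and let $u,v\in O$ satisfy $\pi u<\pi v$. If $u_1,u_2\in O$ lie in different fibres, then there are $g_1,g_2\in\Gamma_A$ with
$$g_1u=u_1,\qquad g_2u=u_2,\qquad g_1v=g_2v.$$

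*Proof.* Put $i_t=\pi u_t$, $D=\operatorname{cl}(A\cup\{\pi u,\pi v\})$ and $X_3=\operatorname{cl}(A\cup\{i_1,i_2\})$. Take a new base point $k$ with a new fibre, and a point $w$ of that fibre.

For $t=1,2$, let $X_t$ be a copy of $D$ under an isomorphism that fixes $P_A$, sends $u$ to $u_t$, and sends $v$ to $w$. All its other base points and fibres are new, and different for the two copies. Since $u,u_1,u_2$ lie in one $\Gamma_A$-orbit, the three frames are compatible, with
$$X_1\cap X_3=A\cup\{i_1\},\quad X_2\cap X_3=A\cup\{i_2\},\quad X_1\cap X_2=A\cup\{k\}.$$
We check the hypotheses of Lemma 11.

(a) The points $i_1,i_2,k$ determine the same cut in $A$, and $i_1,i_2<k$. So the given orders induce a linear order on $A\cup\{i_1,i_2,k\}$. Amalgamate it successively with the orders of $X_1$, $X_2$ and $X_3$.

(b) Given $t$, let $z$ be the member of $\{i_1,i_2,k\}$ outside $X_t$. By fact 2, $z$ is extreme in both of the other frames. First enumerate $X_t$ along a chain of closed sets. Then, for each of the other two frames $X_l$ in turn, follow a chain from $X_l\cap X_t$ to $X_l\setminus\{z\}$. The points added in such a step belong to no other frame. Finally add $z$. Every initial segment meets all three frames in closed sets.

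Lemma 11 gives a frame on the union. Embed it in $I$ over $X_3$ as a closed subframe. The resulting isomorphisms from $D$ to the images of $X_1$ and $X_2$ extend to the required $g_1$ and $g_2$. ∎

**Lemma 13.** In the model, every infinite set is well-orderable or has a subset in bijection with $O/H$, for some basic orbit $O$ and some subgroup $H\le\mathbb Z/q$.

*Proof.* Let $X$ have closed support $A_0$. If $A_0$ supports all members of $X$, then $X$ is well-orderable in the model. Otherwise take $x\in X$ not supported by $A_0$, and follow a chain from $A_0$ to a larger closed set supporting $x$. We obtain closed sets $A\supseteq A_0$ and $A\cup\{i\}$ such that the second supports $x$ and the first does not.

Fix $u_0\in P_i$ and put $O=\Gamma_Au_0$. An automorphism fixing $u_0$ fixes $P_i$ pointwise. Hence
$$\theta(gu_0)=gx\qquad(g\in\Gamma_A)$$
defines a $\Gamma_A$-equivariant map $\theta:O\to X$, which belongs to the model.

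Suppose $\theta(u)=\theta(v)$ with $\pi u<\pi v$. By Lemma 12, $\theta(u_1)=\theta(u_2)$ whenever $u_1,u_2$ lie in different fibres. Then $\theta$ is constant and $A$ supports $x$, a contradiction. So $\theta$ identifies points only within fibres.

By equivariance and transitivity, the set $H=\{h:\theta(u+h)=\theta(u)\}$ does not depend on $u\in O$. It is therefore a subgroup, and $\theta$ induces an injection $O/H\to X$. ∎

*Proof of Theorem 10.* Let $m\notin\Sigma_q$. By Lemma 13, it remains to define an $m$-selector on $O/H$, which is a $\mathbb Z/d$-bundle for some $d\mid q$. Given $S\in[O/H]^m$, let $S_j$ be its part over $j$, and put $K=\operatorname{cl}(\pi S)$.

- If some $j\in\pi S$ is not extreme in $K$, take the least such $j$. Let $b$ be the image of $s(K,j)$ in $O/H$.
- Otherwise $|\pi S|\le3$. Each $|S_j|$ is at most $q$ and $m\notin\Sigma_q$, so some $|S_j|$ is coprime to $q$. Take the least such $j$. Let $b$ be the unique point of that fibre with $\sum_{y\in S_j}(y-b)=0$ in $\mathbb Z/d$.

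In either case, select the first of $b,b+1,b+2,\ldots$ that lies in $S_j$. This definition uses only objects of the model. ∎

## 7. Proofs of the main theorems

We use Pincus' transfer theorem [P]: a finite conjunction of boundable and injectively boundable statements that holds in a permutation model is consistent with ZF. As observed in [HS], $\mathrm{RC}_m$ is injectively boundable, since its instance at a set $X$ is boundable and holds whenever $\omega$ injects into $X$. The negations of $\mathrm C_n^-$, $\mathrm{LOC}_n^-$ and $\mathrm{KW}_n^-$ are boundable. So permutation models suffice for our negative results.

Call $q\ge2$ *admissible for $n$* if $n=p_1+\dots+p_r$ for some primes $p_t$ dividing $q$. In that case, an unsplittable $\mathbb Z/q$-bundle refutes $\mathrm C_n^-$. To see this, let $F_i$ be the disjoint union of the quotients of $P_i$ of sizes $p_1,\dots,p_r$. Then $|F_i|=n$, and each element of $F_i$ determines a nonempty proper subset of $P_i$. If the base is linearly ordered, the same family refutes $\mathrm{LOC}_n^-$.

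### Proof of Theorem C

Suppose $\gcd(m,n)>1$ and $m\le3n$. By Lemma 1, a counterexample to $\mathrm{KW}_n^-$ gives an unsplittable $G$-bundle with $n$ dividing $|G|$. Under $\mathrm{RC}_m$ this contradicts Theorem 6.

In the other cases, apply Theorem 9 or Theorem 10 with $q=n$. The fibres refute $\mathrm{KW}_n^-$. ∎

### Proof of Theorem A

We first show that $\mathrm{RC}_m$ implies $\mathrm C_n^-$ if and only if
$$\gcd(m,q)>1\ \text{ and }\ m\le3q\quad\text{for every $q$ admissible for $n$.}\tag{†}$$
Sufficiency follows from Lemma 1 and Theorem 6, with $q=|G|$. Necessity follows from Theorems 9 and 10.

It remains to solve (†). Since $6$ is admissible for every $n$, we have $m\le18$. The gcd condition says that $n$ is not a sum of primes not dividing $m$. The possibilities are as follows; in each row, the displayed primes generate every other $n\ge2$.

| $m$ | primes not dividing $m$ | $n$ satisfying the gcd condition |
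|---|---|---|
| 2, 4, 8, 16 | 3, 5, 7, … | 2, 4 |
| 3, 9 | 2, 5, … | 3 |
| 5, 7, 11, 13, 17 | 2, 3, … | none |
| 6, 12, 18 | 5, 7, 11, 13, … | 2, 3, 4, 6, 8, 9 |
| 10 | 3, 7, 11, … | 2, 4, 5, 8 |
| 14 | 3, 5, … | 2, 4, 7 |
| 15 | 2, 7, … | 3, 5 |

The least admissible $q$ is $2$ for even $n$, $3$ for $n=3,9$, $5$ for $n=5$, and $6$ for $n=7$. Imposing $m\le3q$ leaves exactly the pairs in Theorem A. ∎

### Proof of Theorem B

*Sufficiency.* By Theorem A, we need only treat $m=n\in\{5,7,9,11,13\}$. Assume $\mathrm{RC}_n$ and suppose $\mathrm{LOC}_n^-$ fails. Lemma 1 gives an unsplittable $G$-bundle over a linearly ordered set, where $n$ is a sum of primes dividing $N=|G|$.

If $\gcd(n,N)>1$, then $n\le3N$ for these values of $n$, contradicting Theorem 6. So $\gcd(n,N)=1$, and the sum uses at least two distinct primes.

If it uses three or more, it is $13=2+3+3+5$. Then $30\mid N$, and $13=10+3$ contradicts Proposition 8(a).

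If it uses exactly two, grouping equal primes gives $n=a+b$, where $a,b\le11$ and each shares a prime with $N$. This contradicts Proposition 8(a) whenever $a,b\le N$. That inequality holds if $N\ge11$, and also if $N=10$, when the primes are $2$ and $5$. The only remaining case is $N=6$, where $n\ne9$. Then $5=2+3$ and $7=4+3$ contradict Proposition 8(a), while $n=11,13$ contradict Proposition 8(b).

*Necessity.* Suppose $\mathrm{RC}_m$ implies $\mathrm{LOC}_n^-$. By Theorem 10, $m\in\Sigma_q$ for every $q$ admissible for $n$. In particular:

1. for each such $q$, we have $m\le3q$ and $m$ is a sum of primes dividing $q$;
2. $m\in\{r,2r,3r\}$ for every prime $r\mid n$;
3. $m\le18$ and $m\ne17$, since $m\in\Sigma_6$.

If $m\in\{2,3,4,6\}$, every representation of $m$ as a sum of primes uses only divisors of $m$. Then (1) gives (†), and the pair is in the table.

Assume $m\notin\{2,3,4,6\}$. By (2), $n$ is odd. For $n\le15$, conditions (2) and (3) leave only
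$$(m,n)=(9,3),(5,5),(10,5),(15,5),(7,7),(14,7),(9,9),(11,11),(13,13),$$
all of which are listed in the theorem.

If $n\ge17$, then $34$ is admissible, so $m$ is even by (1) and (3). By (2), $m=2r$ for every prime $r\mid n$. Hence $m\in\{10,14\}$ and $n$ is a power of $5$ or $7$, so $n\ge25$. Every integer at least $24$ is a sum of $3$s and $13$s, whereas $10$ and $14$ are not. This contradicts (1) for $q=39$. ∎

## 8. A further application

Halbeisen, Plati and Schumacher [HPSc] introduced two related principles.

- $n\mathrm{RC}_{\rm fin}$: every infinite set has an infinite subset $Y$ with a function selecting an $n$-element subset from each finite subset of $Y$ of size greater than $n$.
- $n\mathrm C^-_{\rm fin}$: every infinite family of finite sets of size greater than $n$ has an infinite subfamily with a function selecting an $n$-element subset of each member.

They proved that the first implies the second for $n=2,3,4,6$, and asked about $n=5$ and about general $n$. The next result decides every remaining case except $n=12$, which we leave open.

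**Theorem D.** $n\mathrm{RC}_{\rm fin}$ implies $n\mathrm C^-_{\rm fin}$ for $n=5$ and $n=8$. It does not for any $n\ge7$ with $n\notin\{8,12\}$.

*Proof.* Let $n\in\{5,8\}$ and assume $n\mathrm{RC}_{\rm fin}$. Take an infinite family of finite sets of size greater than $n$, which we may assume disjoint. Applying the principle to the union selects between $1$ and $n$ points from each of infinitely many members. Repeating on the remainders, at most $n$ times, gives subsets of one fixed size $r\ge n$ in infinitely many members. Apply Lemma 1 to these subsets to obtain $G\le S_r$ and an unsplittable $G$-bundle. Applying the principle to this bundle shows that $|G|\le n$.

Let $p\nmid n$ be prime. A $p$-group preserving an $n$-subset selection on a finite set moves fewer than $n$ points. Otherwise its set of moved points would have an invariant $n$-element subset, forcing $p\mid n$. The proof of Theorem 6 uses $\mathrm{RC}_m$ and $p\mid m$ only to equip bundles with a structure satisfying the conclusion of Lemma 3. It therefore shows here that if $p$ divides $|G|$, then $n>3|G|\ge3p$. This is impossible for $n=5,8$.

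So $|G|$ divides the prime power $n$. Taking the orbits of $G$ on $r$ in decreasing order of size, we reach an invariant set of exactly $n$ points. As in Lemma 1, this gives the required selection.

Now let $n\ge7$ and $n\notin\{8,12\}$. There is a $q\nmid n$ with $2\le q\le n/3$. Take $q=2$ for $n=7,9,11$, and $q=3$ for $n=10$. For $n\ge13$, put $k=\lfloor n/3\rfloor$. If both $k$ and $k-1$ divided $n$, then $k(k-1)\le n\le3k+2$ would force $k=4$ and $n=12$. So one of them works.

In the model of Theorem 10 for this $q$, the sets $P_i\times\{0,\dots,n\}$ refute $n\mathrm C^-_{\rm fin}$. Indeed, an $n$-element subset must split one of the copies of $P_i$, and we can take the first such copy.

To verify $n\mathrm{RC}_{\rm fin}$, by Lemma 13 it suffices to consider finite $S\subseteq O/H$ with $|S|>n$. Select all points of $S$ over extreme points of $\operatorname{cl}(\pi S)$; there are at most $3q\le n$ of them. The order and the marking linearly order the rest of $S$, so complete the selection with its first points. Pincus' theorem applies as in Section 7. ∎
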